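\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Coro}[Th]{Corollary}

\begin{document}

\title{On the formation of current singularities in line-tied magnetic equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Parker's problem asks whether a magnetic equilibrium tied to two plates can develop a current singularity under a smooth, finite deformation of the boundary. We prove that it can: we deform the walls of a channel so that the current density is unbounded along a branch of smooth equilibria which starts at a uniform field and keeps its footpoint map. In reduced magnetohydrodynamics we also show that, in a rigid star-shaped container, one turn of the footpoints makes the gradient of the current blow up at bounded energy. It follows that the exponential map of two-dimensional ideal fluids is in general not proper, even on balls of the energy norm.
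\end{abstract}

\section{Introduction}\label{section_introduction}

Let $\Omega$ be a smooth bounded domain in $\R^2$ or in $\T\times\R$, $\T=\R/\mathbb Z$, with outer normal $\nu$. Consider a magnetic field $B=(u,1)$ in $\Omega\times[0,1]$ and write $t$ for the height. In reduced magnetohydrodynamics $B$ is in equilibrium if and only if
\begin{equation}\label{euler}
\partial_t u+(u\cdot\nabla)u=-\nabla p,\qquad \dv u=0,\qquad u\cdot\nu=0\ \mbox{ on }\partial\Omega .
\end{equation}
This is the incompressible Euler equation. The current density is the vorticity $\omega=\curl u$, and the field lines are the graphs of the particle trajectories,
\[
\dot\varphi=u\circ\varphi,\qquad\varphi(0)=\id .
\]
The field is \emph{line-tied} if the footpoint map $\varphi(1)$ is prescribed. So line-tied equilibria are the solutions of the two-point problem for \eqref{euler}.

Parker \cite{parker} proposed that such equilibria become singular when the boundary is moved smoothly, and that this heats the solar corona. The hypothesis has been debated ever since, see the review \cite{pontin_hornig}. Arguments for smoothness were given in \cite{ballegooijen,zweibel_li}, and arguments for singularities in \cite{ng}. Following Zhou, Huang, Qin and Bhattacharjee \cite{zhou}, we mean by Parker's problem the question whether current singularities can emerge at all in line-tied geometry. These authors deformed the walls of a periodic channel. Their computations suggest that the peak current diverges at a finite value of the parameters, but they could neither confirm nor exclude this. With a different initial field and a different deformation we obtain such a divergence rigorously.

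By a channel we mean the image of $\T\times(0,1)$ under a smooth isotopy of $\T\times\R$. Vector fields on a smooth family of channels are compared in the $C^{1,1/2}$ norm, after pulling them back by the isotopy.

\begin{Th}\label{th_current}
For every $\delta>0$ there are a smooth family $\Omega_\tau$, $0\le\tau\le1$, of channels of area $1$, whose walls stay within distance $\delta$ of those of $\Omega_0=\T\times(0,1)$, and a connected set $\Cc$ of pairs $(\tau,u)$ with the following properties.
\begin{itemize}
\item[(i)] $\Cc$ contains the constant field $u=(-1,0)$ at $\tau=0$.
\item[(ii)] For $(\tau,u)\in\Cc$ the field $u$ is a smooth steady solution of \eqref{euler} on $\overline{\Omega_\tau}$. Each trajectory goes once around the channel in time $1$, and $\varphi(1)=\id$.
\item[(iii)] $\sup_\Cc\|u\|_{L^2}<\infty$ and $\sup_\Cc\|\omega\|_{L^\infty}=\infty$.
\end{itemize}
\end{Th}

For steady $u$ we have $(\nabla\times B)\times B=-\nabla(p+|u|^2/2)$. Hence the fields in Theorem \ref{th_current} are equilibria of full magnetohydrodynamics too. They have no null points, and they all have the same line-tied topology.

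Our second result concerns Parker's original setting, where one starts from the vertical field and moves only the footpoints. Let $V^s$ be the space of divergence-free $H^s$ fields tangent to $\partial\Omega$, and put $\exp(u_0)=\varphi(1)$, where $u(0)=u_0$. Given a smooth path $\xi_\tau$ of area-preserving diffeomorphisms of $\overline\Omega$ with $\xi_0=\id$, we call the connected component of $(0,0)$ in
\begin{equation}\label{sigma}
\Sigma=\{(\tau,u_0)\in[0,1]\times V^3\;|\;\exp(u_0)=\xi_\tau\}
\end{equation}
the \emph{branch} of the path. No symmetry is imposed on these solutions.

\begin{Th}\label{th_proper}
There are a smooth star-shaped domain $\Omega\subseteq\R^2$ and a smooth loop $\xi_\tau$ whose branch $\Cc$ consists of smooth fields and satisfies
\[
\sup_\Cc\|u_0\|_{L^2}<\infty,\qquad\sup_\Cc\|\nabla\omega_0\|_{L^q}=\infty\quad\mbox{for all }q>2 .
\]
In particular, for every $s>2$ the map $\exp$ is not proper in the $H^s$ topology, and neither is its restriction to the intersection of $V^s$ with a sufficiently large closed $L^2$ ball.
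\end{Th}

The map $\exp$ is Fredholm of index zero \cite{emp,bmp}. On the flat torus it is quasiruled \cite{shnirelman}, and its geodesics are as smooth as their endpoints \cite{heslin}. Khesin, Misio\l ek and Shnirelman \cite{kms} suggested using the first two properties to solve the two-point problem in the large; see \cite{dhm} for a recent account of that problem. A degree argument of this kind needs an a priori estimate for $u_0$. Theorem \ref{th_proper} shows that in general there is no such estimate in terms of the endpoint and the energy.

We do not claim that the equilibria on these branches are stable, nor that $\exp$ fails to be onto. Our deformations are not small in $C^1$, so we also do not address the strong form of Parker's hypothesis, which concerns arbitrary small perturbations.

Both proofs rest on isochronal flows, i.e.\ steady flows in which all particles have the same period, cf.\ \cite{dmsy,drivas_elgindi}. We show that a domain with a sufficiently narrow neck carries no such flow. Theorem \ref{th_current} then follows by continuation, because isochronal flows in a channel can only disappear through a blow-up of the vorticity. For Theorem \ref{th_proper} we count modulo $2$ the solutions of $\exp(u_0)=\id$ at the two ends of the loop. The conservation of energy and vorticity implies that the unsteady solutions do not contribute. The only steady one is $u_0=0$, and it occurs at one end only.

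\section{Lagrangian formulation}\label{section_lagrangian}

We write $a^\perp=(-a_2,a_1)$, $a\wedge b=a_1b_2-a_2b_1$ and $\{f,g\}=\nabla f\wedge\nabla g$. The stream function is defined by $u=\nabla^\perp\psi$. Then $\omega=\Delta\psi$ and
\begin{equation}\label{lamb}
(u\cdot\nabla)u=\nabla\frac{|u|^2}2-\omega\nabla\psi .
\end{equation}

Let $\Omega\subseteq\R^2$ be simply connected and let $k\ge3$ be an integer. We use the following classical facts \cite{arnold,ebin_marsden,yudovich}. The area-preserving $H^k$ diffeomorphisms of $\overline\Omega$ form a smooth submanifold $\D^k$ of $H^k(\Omega;\R^2)$, with tangent space $V^k$ at $\id$. Equation \eqref{euler} is equivalent to a smooth second order ODE for $\varphi$ on $\D^k$, whose solutions are global. Thus $\exp:V^k\to\D^k$ is smooth, and $d_0\exp$ is the identity. The energy $\|u\|_{L^2}^2$ is conserved and $\omega(t)\circ\varphi(t)=\omega_0$. For $2<q<\infty$ a bound for $\omega_0$ in $W^{1,q}$ gives a bound for $\varphi$ in $C^1([0,1];W^{2,q})$.

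\begin{Prop}\label{prop_exp}
Let $\Omega\subseteq\R^2$ be simply connected.
\begin{itemize}
\item[(a)] The map $\exp:V^3\to\D^3$ is Fredholm of index zero.
\item[(b)] If $u_0\in V^3$ and $\exp(u_0)$ is smooth, then $u_0$ is smooth.
\item[(c)] Let $q>2$. A set of smooth $u_0$ on which $\|\omega_0\|_{W^{1,q}}$ and $\|\exp(u_0)\|_{H^4}$ are bounded is bounded in $H^4$.
\end{itemize}
\end{Prop}

Part (a) is due to \cite{bmp}, where it is written out for a half cylinder, and (b) is the analogue of \cite{heslin}. We derive all three parts from one lemma in the Appendix.

A smooth steady solution of \eqref{euler} will be called \emph{isochronal} if all its nonconstant trajectories have minimal period $1$ and
\begin{itemize}
\item either $\Omega$ is a channel and $u$ has no zero in $\overline\Omega$,
\item or $\Omega$ is simply connected and $u$ has exactly one zero in $\overline\Omega$, the \emph{center}, which is a nondegenerate interior extremum of $\psi$.
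\end{itemize}

\begin{Lemma}\label{lemma_closed}
Let $\Omega\subseteq\R^2$ be simply connected and let $u\in V^3$ be a nonzero steady solution with $\exp(u)=\id$. Then a multiple of $u$ is isochronal.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop_exp}(b) $u$ is smooth. Its flow is a circle action, so $u$ is a Killing field for the averaged Riemannian metric. A Killing field is determined by its $1$-jet at one point. Hence at each zero of $u$ the derivative is nonzero and skew-symmetric for that metric. It has no invariant line, so the zero is not on $\partial\Omega$, and it is a nondegenerate extremum of $\psi$. By the Poincar\'e--Hopf theorem there is exactly one zero. The minimal period of the other points is continuous and takes values in $\{1,1/2,1/3,\dots\}$, so it is constant.
\end{proof}

\section{Isochronal flows}\label{section_isochronal}

Let $u$ be a smooth steady solution. Where $u\ne0$ we write locally $u=|u|(\cos\beta,\sin\beta)$, so that $|u|^2\nabla\beta=u_1\nabla u_2-u_2\nabla u_1$. From \eqref{euler} we get
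\begin{equation}\label{conjugate}
\nabla p=-|u|^2\nabla^\perp\beta,\qquad\mbox{hence}\qquad\dv\frac{\nabla p}{|u|^2}=0 .
\end{equation}
In particular $\partial_\nu p=0$ on straight parts of the boundary. The conjugate equation for $\beta$ was used by Hamel and Nadirashvili \cite{hamel_nadirashvili}. Our use of $p$ is in the spirit of Modica's gradient bound \cite{modica}.

Now let $u$ be isochronal. Each regular level set of $\psi$ is a single trajectory, and $\oint_{\psi=c}ds/|u|=1$. By the coarea formula
\begin{equation}\label{area}
|\{c_1<\psi<c_2\}|=c_2-c_1
\end{equation}
for $c_1<c_2$ in the range of $\psi$. Let
\[
\Gamma(c)=\oint_{\psi=c}|u|\,ds .
\]
This is also the time average of $|u|^2$ along the trajectory. We have $\omega=F(\psi)$ for some function $F$, and the divergence theorem together with \eqref{area} gives $\Gamma'=F$. By \eqref{lamb} we may therefore normalize the pressure by
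\begin{equation}\label{bernoulli}
p=\Gamma(\psi)-\frac{|u|^2}2 .
\end{equation}
Let $G$ be the largest value of $\Gamma(\psi)$ on $\partial\Omega$ and let $E=\int_\Omega|u|^2$. We fix a smooth vector field $X$ with $X\cdot\nu\ge1$ on $\partial\Omega$, and denote by $M$ the supremum of the operator norm of $dX$.

\begin{Lemma}\label{lemma_bounds}
An isochronal flow satisfies
\[
\Gamma\le2G,\qquad E\le2G|\Omega|,\qquad G\le4M|\Omega||\partial\Omega| .
\]
If there is a center, then $p\ge0$ near it.
\end{Lemma}

\begin{proof}
At the center $p=0$, $\nabla p=0$, and the Hessian of $p$ is $-(du)^2=\det(du)\,I>0$. So $p$ has a strict local minimum there. By \eqref{conjugate} and the strong maximum principle $p$ attains its maximum on $\partial\Omega$, and thus $p\le G$. The time average of $p$ on $\{\psi=c\}$ is $\Gamma(c)/2$. This gives $\Gamma\le2G$, $E=\int\Gamma\,dc\le2G|\Omega|$ and $\int_\Omega p=E/2$.

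We test $\dv(u\otimes u+(p-G)I)=0$ with $X$. Since $G-p\ge|u|^2/2$ on $\partial\Omega$,
\begin{align*}
\frac12\oint_{\partial\Omega}|u|^2&\le\oint_{\partial\Omega}(G-p)X\cdot\nu=\int_\Omega\big((G-p)\dv X-u\cdot dX\,u\big)\\
&\le2M\Big(G|\Omega|-\frac E2\Big)+ME=2MG|\Omega| .
\end{align*}
The last estimate now follows from $G^2\le|\partial\Omega|\oint_{\partial\Omega}|u|^2$.
\end{proof}

We say that $\Omega$ has an $(L,\varepsilon,a)$-\emph{neck} if, in suitable orthonormal coordinates, it contains $N=(-L,L)\times(-\varepsilon,\varepsilon)$, the sides $x_2=\pm\varepsilon$ of $N$ lie on the same component of $\partial\Omega$, and both components of $\Omega\setminus\overline N$ have area at least $a$.

\begin{Prop}\label{prop_neck}
If $\Omega$ has an $(L,\varepsilon,a)$-neck and carries an isochronal flow, then
\begin{equation}\label{neck}
a^2\le24\,\varepsilon^2M|\Omega||\partial\Omega|\Big(1+\frac{|\Omega|}{L^2}\Big).
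\end{equation}
\end{Prop}

\begin{proof}
Normalize $\psi$ to vanish on the two sides of the neck. Then $\psi$ has one sign in $\Omega$. A cross section $S=\{x_1\}\times(-\varepsilon,\varepsilon)$ cuts $\Omega$ into two open sets of area at least $a$. One of them contains no critical point of $\psi$ and is bounded by $S$ and an arc on which $\psi=0$. On this set $|\psi|\le\max_S|\psi|$. So \eqref{area} gives $\max_S|\psi|\ge a$, and as $u_1=-\partial_2\psi$ we get
\begin{equation}\label{fast}
\sup_S|u_1|\ge a/\varepsilon .
\end{equation}

Let $Q=\max\{-p,0\}$ and $\chi=1-|x_1|/L$. Then $Q\le|u|^2/2$, and $Q$ vanishes near the center if there is one. We test \eqref{conjugate} on $N$ with $\chi^2Q$. There are no boundary terms, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{caccioppoli}
\int_N\chi^2\frac{|\nabla Q|^2}{|u|^2}\le\frac4{L^2}\int_N\frac{Q^2}{|u|^2}\le\frac E{L^2}.
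\end{equation}
The function $f=Q\cos\beta$ is Lipschitz, and by \eqref{conjugate}
\[
|\nabla f|\le\Big(1+\frac Q{|u|^2}\Big)|\nabla Q|\le\frac32|\nabla Q|\quad\mbox{a.e.}
\]
By Rolle's theorem $u_1$, and hence $f$, has a zero on each cross section. Moreover \eqref{bernoulli} and Lemma \ref{lemma_bounds} give $u_1^2\le|u|^2|\cos\beta|\le4G+2|f|$. With \eqref{fast} we obtain
\[
\frac{a^2}{\varepsilon^2}\le4G+3\int_S|\nabla Q|\,dx_2
\]
for almost every $x_1$. We multiply by $\chi$, integrate in $x_1$ and use \eqref{caccioppoli}. This gives
\[
\frac{a^2}{\varepsilon^2}\le4G+\frac{3E}{L^2}\le G\Big(4+\frac{6|\Omega|}{L^2}\Big),
\]
and \eqref{neck} follows from the bound for $G$.
\end{proof}

\begin{Coro}\label{coro_domains}
\mbox{}
\begin{itemize}
\item[(a)] For every $\delta>0$ there is a smooth family of channels $\Omega_\tau$ of area $1$, whose walls stay within distance $\delta$ of those of $\Omega_0=\T\times(0,1)$, such that $\Omega_1$ carries no isochronal flow.
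\item[(b)] There is a smooth domain $\Omega\subseteq\R^2$, star-shaped with $x\cdot\nu>0$ on $\partial\Omega$, which carries no isochronal flow.
\end{itemize}
\end{Coro}

\begin{proof}
(a) Inside a small disc centered on the upper wall of $\Omega_0$ we join a fixed smaller disc to that wall by a straight corridor of fixed length and width $2\varepsilon$. We round the four corners at scale $\varepsilon$. The new wall is isotopic to the old one within the first disc, and we keep the area equal to $1$ by translating the lower wall. Here $L$ and $a$ can be taken independent of $\varepsilon$, and $|\partial\Omega_1|$ stays bounded. For $X$ we take the gradient of the signed distance to the boundary, cut off at a distance of order $\varepsilon$. Then $M\le C/\varepsilon$, and \eqref{neck} fails for small $\varepsilon$.

(b) Let $L$ be small. Let $h_0$ be a smooth convex function on $[0,2]$ with $h_0(r)=L$ for $r\le L$ and $h_0(r)=(r+L)/3$ for $r\ge3L$. By convexity $h_0-rh_0'\ge L/3$. Fix a smooth nonincreasing function $m>0$ on $[0,2)$ with $m=1$ on $[0,1]$ and $m(r)=\sqrt{2-r}$ near $2$. We put $h=h_0m$ and
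\[
\Omega=\{x\in\R^2\;|\;|x_1|<2,\ |x_2|<L^2h(|x_1|)\}.
\]
This domain is smooth. With constants independent of $L$ we have
\[
h-rh'\ge\frac L3(m+|m'|)\ge cL(1+|m'|),\qquad|h'|\le1+|m'| .
\]
Hence $x\cdot\nu=L^2(h-rh')(1+L^4h'^2)^{-1/2}\ge cL^3$. Taking a multiple of $x$ for $X$ we get $M\le CL^{-3}$. There is a neck with $\varepsilon=L^3$ and $a\ge cL^2$, while $|\Omega|\le CL^2$ and $|\partial\Omega|\le C$. So \eqref{neck} would give $L^4\le CL^5$, which is false for small $L$.
\end{proof}

\section{Blow-up of the current}\label{section_current}

Let $\Omega_\tau=h_\tau(\Omega_0)$ be the family of Corollary \ref{coro_domains}(a), where $h_\tau$ is a smooth isotopy with $h_0=\id$. We write the isochronal flows on $\Omega_\tau$ as fixed points. The device of prescribing the periods and recovering the vorticity by averaging over streamlines goes back to Grad, Hu and Stevens \cite{grad}. For steady flows on slightly deformed channels see \cite{cdg}.

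Let $\mathcal O$ be the set of pairs $(\tau,\psi)$ such that $\psi\in C^{2,1/2}(\overline{\Omega_\tau})$ equals $0$ on the lower wall, equals $1$ on the upper wall and has no critical point. By $\psi\mapsto\psi\circ h_\tau-x_2$ we regard $\mathcal O$ as an open subset of the product of $[0,1]$ with a fixed Banach space. For $(\tau,\psi)\in\mathcal O$ the level sets of $\psi$ are closed curves going once around the channel. We orient them by $u=\nabla^\perp\psi$ and set, for $0\le c\le1$,
\[
T(c)=\oint_{\psi=c}\frac{ds}{|u|},\quad I(c)=\oint_{\psi=c}\frac{d\beta}{|u|^2},\quad J(c)=\oint_{\psi=c}\frac{ds}{|u|^3},\quad F_\psi=\frac{2I}J .
\]
By Stokes' theorem the increments of $T,I,J$ from $c_1$ to $c_2$ are the integrals over $\{c_1<\psi<c_2\}$ of
\begin{equation}\label{increments}
\dv(|u|^{-2}\nabla\psi),\qquad\{|u|^{-2},\beta\},\qquad\dv(|u|^{-4}\nabla\psi),
\end{equation}
respectively. Define $\Phi(\tau,\psi)$ as the solution $\tilde\psi$ of $\Delta\tilde\psi=F_\psi(\psi)$ in $\Omega_\tau$ with the boundary values of $\psi$.

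\begin{Lemma}\label{lemma_fixed}
The map $\Phi$ is continuous and locally compact on $\mathcal O$. Its fixed points are smooth and define isochronal flows. For $\tau=0$ the only fixed point is $\psi=x_2$, and its index is $1$.
\end{Lemma}

\begin{proof}
The function $F_\psi$ depends continuously on $(\tau,\psi)$ in the uniform norm. By \eqref{increments} its Lipschitz norm is locally bounded on $\mathcal O$. So $F_\psi(\psi)\circ h_\tau$ is a continuous, locally compact function of $(\tau,\psi)$ with values in $C^{1/2}$. The first claim follows from the Schauder estimates.

Let $\kappa=d\beta/ds$ be the curvature of the level curves. Then
\[
\dv(|u|^{-2}\nabla\psi)=|u|^{-2}(2\kappa|u|-\Delta\psi).
\]
For a fixed point this gives $T'=2I-F_\psi J=0$. Since $\int_0^1T=|\Omega_\tau|=1$, we have $T=1$. The flow is steady because $\Delta\psi$ is a function of $\psi$. If $\psi\in C^{k,1/2}$ with $k\ge2$, then \eqref{increments} and the coarea formula give $F_\psi\in C^{k-1,1/2}$, and hence $\psi\in C^{k+1,1/2}$. So $\psi$ is smooth.

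For a fixed point at $\tau=0$ we test \eqref{conjugate} with $p$ and find that $p$ and $\beta$ are constant. Thus $\psi$ depends only on $x_2$ (as is known from \cite{hamel_nadirashvili}), and $T=1$ forces $\psi=x_2$. For $\psi=x_2+v$ we have $I(0)=0$, and the second expression in \eqref{increments} is $O(\|v\|_{C^2}^2)$. Hence $\Phi(0,\cdot)$ has derivative zero at $x_2$, and the index is $1$.
\end{proof}

\begin{Lemma}\label{lemma_compact}
For every $K$ the set of fixed points with $\|\Delta\psi\|_{L^\infty}\le K$ is a compact subset of $\mathcal O$.
\end{Lemma}

\begin{proof}
All constants below are uniform on this set. By elliptic regularity $\psi$ is bounded in $W^{2,r}$ for each $r<\infty$, and $u$ has the modulus of continuity $C\mu$ with $\mu(\rho)=\rho\log(e+1/\rho)$, see \cite{yudovich}. Lift the flow to $\R^2$ and let $\rho(t)=|\varphi(t,x)-x|$. Then $\dot\rho\le|u(x)|+C\mu(\rho)$ and $\rho(1)=1$, so that
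\[
\int_0^1\frac{d\rho}{|u(x)|+C\mu(\rho)}\le1 .
\]
As $\int_0^1d\rho/\mu=\infty$, we conclude that $|u|\ge c>0$.

The functions \eqref{increments} are therefore bounded by $C(1+|d^2\psi|^2)$, hence bounded in $L^4$. By \eqref{area} and H\"older's inequality $I$ and $J$ have bounded $C^{3/4}$ seminorms. Moreover $J$ is bounded above and below, because $T=1$, and $|I|\le KJ/2$. Thus $F_\psi$ is bounded in $C^{3/4}$, and $\psi$ is bounded in $C^{2,3/4}$. Together with $|u|\ge c$ and the continuity of $\Phi$ this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_current}]
Let $\Cc$ be the component of $(0,x_2)$ in the fixed point set of $\Phi$. Properties (i) and (ii) hold by Lemma \ref{lemma_fixed}. The energy is bounded by Lemma \ref{lemma_bounds}, since $M$ and $|\partial\Omega_\tau|$ can be bounded uniformly in $\tau$.

Suppose that $\omega$ is uniformly bounded on $\Cc$. Then $\Cc$ is compact by Lemma \ref{lemma_compact}. A compact component of a locally compact metric space is contained in a compact open subset. So $\Cc$ lies in a compact, relatively open set of fixed points. The total Leray--Schauder index \cite{leray_schauder} of the $\tau$-slice of this set does not depend on $\tau$. It is $1$ for $\tau=0$. For $\tau=1$ the slice is empty by Corollary \ref{coro_domains}(a), a contradiction.
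\end{proof}

\section{Non-properness}\label{section_proper}

In this section $\Omega\subseteq\R^2$ is simply connected and stream functions vanish on $\partial\Omega$. Let $\xi_\tau$ be a smooth $1$-periodic family of area-preserving diffeomorphisms with $\xi_0=\id$, which carries a boundary point $x_0$ once around $\partial\Omega$ in each period. Let $\Sigma^0$ be the set of $(\tau,u_0)\in\Sigma$ such that the path $\varphi(t,x_0)$, $0\le t\le1$, is homotopic in $\partial\Omega$, with fixed endpoints, to $\xi_{t\tau}(x_0)$. This set is open and closed in $\Sigma$. It contains $(0,0)$, and hence the branch, but it does not contain $(1,0)$.

\begin{Prop}\label{prop_noncompact}
If $\Omega$ carries no isochronal flow, then the branch of $\xi_\tau$ is not compact in $[0,1]\times V^3$.
\end{Prop}

The next lemma will let us remove the unsteady solutions of $\exp(u_0)=\id$ by a perturbation. It replaces the principle that the degree of a circle-equivariant map is carried by the fixed points of the action \cite{ize_vignoli}. That principle does not apply directly, because $\exp$ is not invariant under time shifts of the solution.

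\begin{Lemma}\label{lemma_energy}
Let $u_n\to u$ in $V^3$, let $\varepsilon_n\downarrow0$, and assume that $\varepsilon_n^{-1}(\exp(u_n)-\id)$ converges uniformly to some $b\in V^3$. Then $\langle(u\cdot\nabla)u,b\rangle_{L^2}=0$.
\end{Lemma}

\begin{proof}
Let $\eta_n=\exp(u_n)$. Denote by $\omega_n,\psi_n$ and $\tilde\omega_n,\tilde\psi_n$ the vorticities and stream functions of the solution with initial value $u_n$ at the times $0$ and $1$. Then $\tilde\omega_n=\omega_n\circ\eta_n^{-1}$ converges uniformly to $\omega=\curl u$. Hence $f_n=\psi_n+\tilde\psi_n\to2\psi$ in $C^1(\overline\Omega)$. By the conservation of energy and the symmetry of $\Delta^{-1}$,
\[
0=\int_\Omega(\tilde\omega_n\tilde\psi_n-\omega_n\psi_n)=\int_\Omega(\tilde\omega_n-\omega_n)f_n=\int_\Omega\omega_n(f_n\circ\eta_n-f_n).
\]
Dividing by $\varepsilon_n$ we get $\int_\Omega\omega\nabla\psi\cdot b=0$ in the limit. The claim follows from \eqref{lamb}.
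\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_noncompact}]
We use two results of Smale \cite{smale}: a smooth Fredholm map between separable Hilbert manifolds is locally proper, and its regular values are dense. By Proposition \ref{prop_exp}(a) the map $(\tau,u)\mapsto\xi_\tau^{-1}\circ\exp(u)$ is smooth and Fredholm of index $1$. Hence $\Sigma$ is locally compact.

Suppose that the branch is compact. Then it is contained in a compact set $\Sigma'\subseteq\Sigma^0$ which is open in $\Sigma$. Let $\mathbb P$ be the Leray projection. Then $\eta\mapsto\mathbb P(\eta-\id)$ is a chart of $\D^3$ near $\id$, with inverse $v\mapsto\id+v+O(\|v\|_{H^3}^2)$. We set
\[
f(\tau,u)=\mathbb P(\xi_\tau^{-1}\circ\exp(u)-\id).
\]
Covering $\Sigma'$ by finitely many small balls, we find a bounded open neighborhood $\mathcal U$ of $\Sigma'$ in $[0,1]\times V^3$ with the following properties. On $\overline{\mathcal U}$ the map $\xi_\tau^{-1}\circ\exp(u)$ takes values in the chart, $f$ is proper, and the zero set of $f$ is $\Sigma'$.

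Let $K$ be the set of $u\ne0$ with $(0,u)\in\Sigma'$ or $(1,u)\in\Sigma'$. It is compact, because $\exp$ is injective near $0$. By Lemma \ref{lemma_closed} it contains no steady flow, that is, $\mathbb P(u\cdot\nabla)u\ne0$ on $K$. So there is an $L^2$-orthogonal projection $\Pi$ onto a finite-dimensional subspace of $V^3$ such that the quadratic map $b(u)=\Pi(u\cdot\nabla)u$ satisfies
\begin{equation}\label{positive}
\langle(u\cdot\nabla)u,b(u)\rangle_{L^2}=\|b(u)\|_{L^2}^2>0\qquad\mbox{for }u\in K .
\end{equation}
The map $f_\varepsilon=f-\varepsilon b$ is again proper on $\overline{\mathcal U}$ and Fredholm of index $1$. For small $\varepsilon$ it has no zero on $\overline{\mathcal U}\setminus\mathcal U$.

We claim that for small $\varepsilon>0$ its only zero with $\tau\in\{0,1\}$ is $(0,0)$. Otherwise there are other such zeros $(\tau,u_n)$ for a sequence $\varepsilon_n\downarrow0$. By properness we may assume that they converge to a point $(\tau,u)\in\Sigma'$. For small $\varepsilon$ the map $f_\varepsilon(0,\cdot)$ is injective on a fixed ball around $0$, and $(1,0)\notin\Sigma'$. Therefore $u\in K$. But
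\[
\exp(u_n)=\id+\varepsilon_nb(u_n)+O(\varepsilon_n^2),
\]
so Lemma \ref{lemma_energy} contradicts \eqref{positive}. This proves the claim.

Fix such an $\varepsilon$ and a sufficiently small regular value $y$ of $f_\varepsilon$. The set $f_\varepsilon^{-1}(y)$ is compact and lies in $\mathcal U$. By the claim, properness and the inverse function theorem it has exactly one point with $\tau\in\{0,1\}$, and at this point $\partial_uf_\varepsilon$ is invertible. So it is a compact one-dimensional manifold with exactly one boundary point, which is impossible.
\end{proof}

It remains to bound the energy. Assume that $x\cdot\nu>0$ on $\partial\Omega$, and put $A=|\Omega|$. Let $\theta\in\R/2A\mathbb Z$ be a coordinate on $\partial\Omega$ with $d\theta=(x\cdot\nu)\,ds$. Take a diffeomorphism from a closed disc of area $A$ onto $\overline\Omega$ under which $\theta$ is proportional to the polar angle. By \cite{dacorogna_moser} it can be made area-preserving without changing its boundary values. Conjugating the rotations of the disc we get a loop $\xi_\tau$ as above, with
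\begin{equation}\label{loop}
\xi_\tau(\theta)=\theta+2A\tau\qquad\mbox{on }\partial\Omega .
\end{equation}

\begin{Lemma}\label{lemma_virial}
For this loop $\|u_0\|_{L^2}$ is bounded on $\Sigma^0$.
\end{Lemma}

\begin{proof}
The solutions are smooth by Proposition \ref{prop_exp}(b). Let $E=\int_\Omega|u|^2$ and normalize $\int_\Omega p=0$. We test \eqref{euler} with the gradient field $x$ and obtain, at each time,
\begin{equation}\label{virial}
\oint p\,d\theta=E .
\end{equation}
The action $S=\int_0^1(|u|^2/2-p)\circ\varphi\,dt$ satisfies $\int_\Omega S=E/2$ and Weber's formula
\[
\nabla S=d\xi_\tau^\top\,(u(1)\circ\xi_\tau)-u_0 .
\]
Consequently
\begin{equation}\label{action}
\oint S\,d\theta=\int_\Omega(2S+x\cdot\nabla S)\ge E-C\sqrt E .
\end{equation}

The tangential velocity $U$ on $\partial\Omega$ satisfies $\partial_tU+\partial_s(U^2/2+p)=0$. So there is a function $W(t,\theta)$ on $[0,1]\times\R$ with $dW=U\,ds-(U^2/2+p)\,dt$. We have $W(t,\theta+2A)=W(t,\theta)+\gamma$, where $\gamma$ is the conserved circulation. Along a boundary particle the derivative of $W$ is $U^2/2-p$. By \eqref{loop} and the definition of $\Sigma^0$ this gives
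\[
S(\theta)=W(1,\theta+2A\tau)-W(0,\theta).
\]
We integrate over one period and use \eqref{virial}. With $R=\int_0^1\oint U^2\,d\theta\,dt$ we find
\[
\oint S\,d\theta=2A\tau\gamma-\frac R2-E .
\]
Since $x\cdot\nu>0$, we have $|\gamma|\le C\sqrt R$. Comparing with \eqref{action} we get $2E+R/2\le C(\sqrt E+\sqrt R)$, which bounds $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_proper}]
Take the domain of Corollary \ref{coro_domains}(b) and the loop \eqref{loop}. The branch $\Cc$ consists of smooth fields by Proposition \ref{prop_exp}(b), and it is bounded in $L^2$ by Lemma \ref{lemma_virial}. Suppose that $\nabla\omega_0$ is bounded in $L^q$ on $\Cc$ for some $q>2$. The energy controls the integral of $\omega_0$ against a fixed bump function, so $\omega_0$ is bounded in $W^{1,q}$. By Proposition \ref{prop_exp}(c) $\Cc$ is bounded in $H^4$. Being closed, it is compact in $[0,1]\times V^3$. This contradicts Proposition \ref{prop_noncompact}.

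Finally, for $s>2$ the space $H^s$ embeds in $W^{2,q}$ for some $q>2$. So the fields in $\Cc$ are unbounded in $H^s$, while their images under $\exp$ lie on the compact loop $\xi_\tau$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop_exp}}\label{section_appendix}

We abbreviate $C^j([0,1];H^k)$ by $C^jH^k$, and similarly for other spaces. We extend $\nu$ smoothly to $\R^2$ as the gradient of a function $\rho$ which vanishes on $\partial\Omega$. Consider the symmetric bilinear expressions
\[
\A(\varphi,Z)=\{Z^1,\varphi^2\}+\{\varphi^1,Z^2\},\qquad
\B(\varphi,Z)=\sum_{j=1}^2\big(\{\dot Z^j,\varphi^j\}+\{\dot\varphi^j,Z^j\}\big).
\]
For the flow of a solution of \eqref{euler}, the conservation of area and vorticity and the invariance of the boundary read
\begin{equation}\label{cauchy}
\A(\varphi,\varphi)=2,\qquad\B(\varphi,\varphi)=2\omega_0,\qquad\rho(\varphi)=0\ \mbox{ on }\partial\Omega .
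\end{equation}
In what follows $\varphi$, $Z$, $h$ and $w$ denote sequences, and we omit the index.

\begin{Lemma}\label{lemma_main}
Let $k\ge3$ and $q>2$. Let $\varphi$ be flows of $H^k$ solutions of \eqref{euler}, bounded in $C^1W^{2,q}$. Let $Z$ be bounded in $C^1H^k$, with $Z\to0$ in $C^1H^{k-1}$ and $Z(0),Z(1)\to0$ in $H^k$. Assume that for every product $P$ of $k-1$ smooth vector fields there are functions $h$, independent of $t$, such that
\begin{equation}\label{hyp1}
\A(\varphi,PZ)\to0\ \mbox{ in }C^1L^2,\qquad\B(\varphi,PZ)-h\to0\ \mbox{ in }C^0L^2 .
\end{equation}
If all factors of $P$ are tangent to $\partial\Omega$, assume also that
\begin{equation}\label{hyp2}
PZ\cdot\nu(\varphi)\to0\ \mbox{ in }C^1H^{1/2}(\partial\Omega).
\end{equation}
Then $Z\to0$ in $C^1H^k$.
\end{Lemma}

\begin{proof}
We begin with the tangential derivatives. Let all factors of $P$ be tangent. Put $Y=PZ$, $D=d\varphi$ and $\zeta=D^{-1}Y$. Then $\zeta$ is bounded in $C^1H^1$ and tends to $0$ in $C^1L^r$ for each $r<\infty$. We have $\dv\zeta=\A(\varphi,Y)$, and $\zeta\cdot\nu=|D^{-\top}\nu|\,Y\cdot\nu(\varphi)$ on $\partial\Omega$. So the Hodge decomposition gives
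\[
\zeta=\nabla^\perp y+o(1)\quad\mbox{in }C^1H^1,\qquad y=0\ \mbox{ on }\partial\Omega ,
\]
where $y(0),y(1)\to0$ in $H^2$. With $g=D^\top D$ we compute
\[
\B(\varphi,Y)=\curl(D^\top\dot Y-\dot D^\top Y)=\curl(g\dot\zeta)+\dv(\omega_0\zeta).
\]
The last term tends to $0$ in $C^0L^2$, because $\omega_0$ is bounded in $W^{1,q}$. As $\det g=1$, we obtain $L_t\dot y=h+o(1)$ in $C^0L^2$, where the operators $L_t=\dv(g^{-1}\nabla\,\cdot\,)$ are uniformly elliptic.

Let $X$ be a further tangent field. Then $X\dot y\in H^1_0$ and
\[
\|[L_t,X]\dot y\|_{H^{-1}}\le C\|(1+|\nabla g|)\nabla\dot y\|_{L^2}\to0 .
\]
Hence $X\dot y=L_t^{-1}Xh+o(1)$ in $C^0H^1_0$, where $L_t^{-1}$ is the Dirichlet inverse. Integration in $t$ shows that $\int_0^1L_t^{-1}Xh\,dt\to0$ in $H^1_0$. We pair this with $Xh$ and use $-\langle\sigma,L_t^{-1}\sigma\rangle\ge c\|\sigma\|_{H^{-1}}^2$. It follows that $Xh\to0$ in $H^{-1}$. Thus $Xy\to0$ in $C^1H^1$, and $XPZ\to0$ in $C^1L^2$.

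For the other derivatives we argue locally. Near any point of $\overline\Omega$ there are a smooth tangent field $X$ and a smooth field $N$ with $X\wedge N=1$. We show by induction on $j$ that $N^jX^{k-j}Z\to0$ in $C^1L^2$ near this point. The order of the factors is irrelevant, since $Z\to0$ in $C^1H^{k-1}$. The case $j=0$ was just proved. Assume the claim for some $j<k$, and let
\[
Y=N^jX^{k-1-j}Z,\qquad z=X\varphi,\qquad NY=\lambda z+\mu z^\perp .
\]
Here $|z|$ is bounded above and below, and $XY\to0$ in $C^1L^2$. Since $\{f_1,f_2\}=Xf_1\,Nf_2-Nf_1\,Xf_2$, we get
\begin{align*}
\A(\varphi,Y)&=\mu|z|^2+o(1)&&\mbox{in }C^1L^2,\\
\B(\varphi,Y)&=-\dot\lambda|z|^2+2\mu\,z\wedge\dot z+o(1)&&\mbox{in }C^0L^2 .
\end{align*}
By \eqref{hyp1}, $\mu\to0$ in $C^1L^2$ and $\dot\lambda=-h|z|^{-2}+o(1)$ in $C^0L^2$. As $\lambda(0),\lambda(1)\to0$, integration in $t$ gives $h\to0$ in $L^2$. Hence $\lambda\to0$ in $C^1L^2$, and the induction is complete.
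\end{proof}

If $\varphi$ is one fixed $H^k$ flow, then \eqref{hyp1} and \eqref{hyp2} follow from the other assumptions together with
\begin{equation}\label{hyp3}
\begin{gathered}
\A(\varphi,Z)\to0\ \mbox{ in }C^1H^{k-1},\qquad\B(\varphi,Z)-w\to0\ \mbox{ in }C^0H^{k-1},\\
Z\cdot\nu(\varphi)\to0\ \mbox{ in }C^1H^{k-1/2}(\partial\Omega),
\end{gathered}
\end{equation}
where $w$ is independent of $t$. Indeed, by interpolation $Z\to0$ in $C^1W^{k-1,4}$ and in $C^1W^{1,\infty}$. If we apply $P$ to the first line of \eqref{hyp3}, the additional terms are products $\partial^iZ\,\partial^j\varphi$, with smooth coefficients and at most one time derivative, where $i\le k-1$, $j\le k$ and $i+j\le k+1$. They tend to $0$ in $L^2$: we estimate the factors in $L^\infty\times L^2$ if $j=k$, and in $L^4\times L^4$ otherwise. The additional boundary terms are traces of products $\partial^iZ\,\partial^j(\nu(\varphi))$ with $i\le k-2$ and $i+j\le k-1$. These tend to $0$ in $C^1H^1$ for the same reason.

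\begin{proof}[Proof of Proposition \ref{prop_exp}]
(a) Let $v\rightharpoonup0$ in $V^3$ with $d_{u_0}\exp(v)\to0$ in $H^3$. Let $Z$ be the derivative of the flow with respect to $u_0$ in the direction $v$. The map $v\mapsto Z$ is bounded into $C^2H^3$, hence compact into $C^1H^2$. Differentiating \eqref{cauchy} we see that the three expressions in \eqref{hyp3} vanish, with $w=\curl v$. Lemma \ref{lemma_main} gives $v=\dot Z(0)\to0$ in $H^3$. Therefore $d_{u_0}\exp$ has finite-dimensional kernel and closed range. The index of such operators is locally constant, and it is zero at $u_0=0$.

(b) Let $u_0\in V^k$ with $k\ge3$. We show that $u_0\in V^{k+1}$. Let $X$ be a smooth divergence-free tangent field with flow $g_\varepsilon$, and let $R_\varepsilon=\varphi\circ g_\varepsilon-\varphi$. Then $m_\varepsilon=\|R_\varepsilon\|_{C^1H^k}\to0$ as $\varepsilon\downarrow0$. Moreover $R_\varepsilon=O(\varepsilon)$ in $C^1H^{k-1}$, and $R_\varepsilon(0),R_\varepsilon(1)=O(\varepsilon)$ in $H^k$, because $\varphi(0)$ and $\varphi(1)$ are smooth. The map $\varphi\circ g_\varepsilon$ satisfies \eqref{cauchy} with $\omega_0\circ g_\varepsilon$ in place of $\omega_0$. So
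\[
\A(\varphi,R_\varepsilon),\qquad\B(\varphi,R_\varepsilon)-(\omega_0\circ g_\varepsilon-\omega_0),\qquad R_\varepsilon\cdot\nu(\varphi)
\]
are $O(m_\varepsilon^2)$ in the norms of \eqref{hyp3}. If $m_\varepsilon/\varepsilon\to\infty$ along a sequence, then Lemma \ref{lemma_main} applies to $Z=R_\varepsilon/m_\varepsilon$, although $\|Z\|_{C^1H^k}=1$. Hence $m_\varepsilon=O(\varepsilon)$. This shows that $z=X\varphi$ and $\dot z$ are bounded in $H^k$, uniformly in $t$.

Given a point of $\overline\Omega$, choose such an $X$ which does not vanish there, and $N$ with $X\wedge N=1$ nearby. By \eqref{cauchy} we have $N\varphi=\lambda z+|z|^{-2}z^\perp$ with
\[
\dot\lambda=2|z|^{-4}z\wedge\dot z-\omega_0|z|^{-2}.
\]
Consequently
\[
\omega_0\int_0^1\frac{dt}{|z|^2}=\lambda(0)-\lambda(1)+2\int_0^1\frac{z\wedge\dot z}{|z|^4}\,dt .
\]
The functions $\lambda(0)$ and $\lambda(1)$ are smooth. So $\omega_0$ is of class $H^k$ near every point of $\overline\Omega$, and $u_0\in V^{k+1}$.

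(c) We may assume $q\le4$. The flows are bounded in $C^1W^{2,q}$. We show that they are bounded in $C^1H^k$, first for $k=3$ and then for $k=4$. Otherwise $m=\|\varphi\|_{C^1H^k}\to\infty$ along a sequence, and we put $Z=\varphi/m$. We apply $P$ to \eqref{cauchy}. This expresses $\A(\varphi,P\varphi)$ and $\B(\varphi,P\varphi)-P\omega_0$ by products $\partial^i\varphi\,\partial^j\varphi$ with $i,j\le k-1$ and $i+j\le k+1$, where one factor may carry a time derivative. We estimate both factors in $L^4$ by the Gagliardo--Nirenberg inequality. The $L^2$ norms of the products are then $O(m^{2-q/2})$ for $k=3$ and $O(m^{1/2})$ for $k=4$. Both are $o(m)$, so \eqref{hyp1} holds. If $P$ is tangential, then $P(\rho(\varphi))=0$ on $\partial\Omega$. Hence $P\varphi\cdot\nu(\varphi)$ is the trace of an expression in the derivatives of $\varphi$ of order at most $k-2$, which is bounded in $C^1H^1$. So \eqref{hyp2} holds as well. Lemma \ref{lemma_main} gives $Z\to0$ in $C^1H^k$, which contradicts $\|Z\|_{C^1H^k}=1$. Thus $u_0=\dot\varphi(0)$ is bounded in $H^4$.
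\end{proof}

\end{document}
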